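\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\X{\mathcal X}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\wt{\widetilde}
\def\vol{\mathrm{vol}}
\def\Re{\mathrm{Re}\,}

\begin{document}
\title[Limits of exceptional divisors]{Limits of exceptional divisors and the ends of the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exceptional curve of a class VII surface can disappear under deformation. Dloussky and Teleman proved, in the presence of spherical shells, that its lift to the universal cover still converges to a divisor. We prove this extension theorem for arbitrary families of compact complex manifolds, in every dimension. If a single fiber of a family over a disk contains the exceptional divisor of a point blow up, then any lift of this divisor belongs to a flat family of divisors on the universal cover, defined over the whole disk. Its members are compact outside a discrete set, which is empty unless the fundamental group is virtually $\Z$. At a point of this set the volume diverges exactly logarithmically, and the limit divisor is unbounded towards exactly one end. The base can have any dimension when the fundamental group is infinite.

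For class VII surfaces such limits are series of compact curves. We show that the analogous statement is false in every dimension $n\geq 3$, even when the general fiber is an iterated blow up of a Hopf manifold.
\end{abstract}

\maketitle

MSC: 32G05, 32G10, 32J18, 32Q55

\tableofcontents

\section{Introduction: When can an exceptional divisor disappear in a limit?}

\subsection{Properness and explosion of the volume}

Throughout, $p:\X\to B$ is a proper holomorphic submersion over a ball $B\subset\C^r$, with connected fibers $X_b$ of dimension $n\geq2$ and underlying differentiable fiber $X$. We denote by $\alpha:\wt\X\to\X$ the universal cover and put $\wt p=p\circ\alpha$. The fibers of $\wt p$ are the universal covers $\wt X_b$. An effective divisor is flat over $B$ if and only if it contains no fiber \cite[Lemma 2.4]{DT}. We fix a Hermitian form $\omega$ on $\X$, and write $\vol(D)=\int_D\omega^{n-1}$ for a divisor $D$ of $X_b$ or $\wt X_b$.

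By Bishop's theorem, divisors of bounded volume in the fibers of $p$ have limits. For K\"ahler fibers the volume is controlled by the homology class. Bounds under weaker assumptions are due to Popovici \cite{Po} and Barlet \cite{Ba}. Recently Rao \cite{Ra} proved that the irreducible components of the relative space of divisors are proper over a disk when all fibers but one satisfy the $\partial\bar\partial$-lemma.

In general the volume can explode. When blown up Hopf surfaces degenerate to a minimal surface with a global spherical shell (GSS), the exceptional curves have no limit. Dloussky and Teleman \cite[Theorems 1.2--1.4]{DT} proved two results about their lifts to the universal cover.
\begin{itemize}
\item[(a)] {\it Extension.} The lifts belong to a flat family of divisors over the whole base, provided the fibers are GSS surfaces outside an analytic set of codimension $\geq2$.
\item[(b)] {\it Decomposition.} On a GSS fiber the limit divisor is a series of compact curves. They call this infinite bubbling.
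\end{itemize}
They expected both statements to hold for every degeneration of blown up primary Hopf surfaces. This now follows from their theorems and the proof of the GSS conjecture given by OpenAI \cite{OA} (see also Li \cite{Li}). That proof uses features of dimension 2 in an essential way, and we do not rely on it. Our purpose is to decide what remains of (a) and (b) for an arbitrary family of compact complex manifolds.

\subsection{Deformations in arbitrary dimension}

We first determine the speed of an explosion.

\begin{Th}\label{A}
Let $B$ be a disk, and let $\D\subset p^{-1}(B\setminus\{0\})$ be an effective divisor, flat over $B\setminus\{0\}$. There is a closed real $1$-form $\theta$ on $X$ with integral periods such that, whenever $\omega|_{X_0}$ is a Gauduchon metric,
$$\vol(D_z)=\Big(\int_{X_0}dd^cu\wedge\omega^{n-1}\Big)\log\frac1{|z|}+O(1)\qquad(z\to0).$$
Here $u$ is a local primitive of $\theta$, and $dd^c=\frac i\pi\partial\bar\partial$.
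\end{Th}

Recall that $\wt X$ has $0$, $1$, $2$ or infinitely many ends. It has two ends exactly when $\pi_1(X)$ is virtually $\Z$, that is, contains $\Z$ with finite index \cite{St}.

\begin{Th}[first extension theorem]\label{B}
Let $A\subset B$ be a nowhere dense analytic set, and let $\D\subset\wt p^{-1}(B\setminus A)$ be an effective divisor, proper and flat over $B\setminus A$.
\begin{enumerate}
\item If $\pi_1(X)$ is not virtually $\Z$, then $\vol(D_b)$ is bounded near every point of $A$.
\item If $\pi_1(X)$ is virtually $\Z$, then the closure of $\D$ is an effective divisor of $\wt\X$, flat over $B$. Each of its fibers is bounded towards at least one end, and all fibers have the same Borel--Moore homology class.
\end{enumerate}
\end{Th}

By an {\it exceptional divisor} we mean a submanifold $E\simeq\P^{n-1}$ with normal bundle $\mathcal O(-1)$. For these, one fiber is enough. This is our main result.

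\begin{Th}[second extension theorem]\label{C}
Let $E$ be an exceptional divisor in a fiber $X_{b_*}$, and let $\wt E\subset\wt X_{b_*}$ be a lift of $E$. If $\pi_1(X)$ is finite, assume $r=1$. Then there is a unique irreducible divisor $\wt\E\subset\wt\X$, flat over $B$, whose fiber over $b_*$ is $\wt E$. Let $H$ be the set of points $b$ for which the fiber $\wt E_b$ is not compact.
\begin{enumerate}
\item $H$ is empty or an analytic hypersurface, and $\wt\E$ is proper over $B\setminus H$.
\item $H$ is empty unless $\pi_1(X)$ is virtually $\Z$.
\item For $b\in H$, the divisor $\wt E_b$ is bounded towards one end of $\wt X_b$ and unbounded towards the other. It represents the Borel--Moore class of $\wt E$.
\item If a holomorphic disk $z\mapsto b(z)$ meets $H$ exactly at $z=0$, and $\omega$ is Gauduchon on $X_{b(0)}$, then $\vol(\wt E_{b(z)})=\kappa\log\frac1{|z|}+O(1)$ with $\kappa>0$.
\end{enumerate}
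\end{Th}

The restriction on $r$ for finite $\pi_1(X)$ is necessary (Remark \ref{conic}). Thus (a) needs no spherical shell, no restriction on the dimension of the fibers and no assumption on their Hodge numbers. In contrast, (b) is special to surfaces.

\begin{Th}\label{Dd}
For every $n\geq3$ there is a family of $n$-dimensional GSS manifolds over a disk, and a divisor $\wt\E$ as in Theorem \ref{C}, with the following properties. For $z\ne0$, the fiber $X_z$ is obtained from a primary Hopf manifold by three blow ups with smooth centers, and $\wt E_z$ is an exceptional divisor. The limit $\wt E_0$ has infinitely many non-compact irreducible components.
\end{Th}

The general plan, Rad\'o's theorem followed by the Remmert--Stein theorem, is that of \cite{DT}. There a pseudo-convex sphere keeps the divisors away from one end. We replace it by a volume formula valid for non-invariant Gauduchon forms on $\wt X$, and by a choice of such forms adapted to the ends. The Fourier argument of Lemma \ref{fourier} is closely related to the phase lemma of Rao \cite{Ra}, which treats a pole of finite order with a smooth coefficient. We have to allow essential singularities, and therefore use real-analytic families of metrics. The weights of Lemma \ref{two} come from a principal eigenvalue argument which is classical for periodic operators \cite{LP}, and which Apostolov and Dloussky \cite{AD} applied to complex surfaces.

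\section{The non-compactness divisor}

We use the following standard facts (see \cite{BM}). The volume of a divisor in the unit ball around any of its points has a positive lower bound, locally uniform in $b$ (Lelong). Divisors of bounded volume contained in a fixed compact set form a relatively compact set of cycles (Bishop). The members of a flat family of divisors have locally bounded volume.

For local statements we place the base point at $0$ and shrink $B$ to a polydisk as often as needed. By \cite[Proposition 9.5]{Vo} there is a differentiable trivialization $\X\simeq X\times B$ in which every $\{x\}\times B$ is a complex submanifold. Local holomorphic functions on $\X$ are then holomorphic in $b$ for fixed $x$. The letter $Y$ stands for $X$ or $\wt X$, and $Y_b$ for $X_b$ or $\wt X_b$.

\begin{Def}
A family $(\tau_b)$ of smooth tensors on $Y$ is analytic if, for every $k$, one has $\tau_b=\tau(b,\bar b)$ near $0$, where $\tau(b,\xi)$ is a holomorphic map from a neighborhood of $(0,0)$ to the Fr\'echet space of complex $C^k$ tensors on $Y$.

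A Gauduchon form on $Y_b$ is a strictly positive $(n-1,n-1)$-form $\Omega$ with $dd^c\Omega=0$. Its flux through a closed real $1$-form $\theta$ with compact support is
$$\Phi(\theta,\Omega)=\int_{Y_b}dd^cu\wedge\Omega,\qquad\text{where locally }\theta=du.$$
An analytic Gauduchon family is an analytic family $(\Omega_b)$ of Gauduchon forms on the manifolds $Y_b$.
\end{Def}

The flux depends only on the class of $\theta$ in $H^1_c(Y,\R)$. The complex structures of the $Y_b$ form an analytic family. Indeed, if $\zeta(x,b)$ are holomorphic fiber coordinates, the required extension is the operator with eigen-covectors $d_x\zeta(x,b)$ and $d_x\overline{\zeta(x,\bar\xi)}$.

Gauduchon forms exist on $X_b$ \cite{Ga}. Fix a volume form $dv$ on $X$ and, for such a form $\Omega$, put
$$Pu\,dv=dd^cu\wedge\Omega,\qquad P^*u\,dv=dd^c(u\Omega),\qquad |du|^2dv=du\wedge d^cu\wedge\Omega.$$
The operators $P$, $P^*$ are elliptic and formally adjoint. They have the same principal part and annihilate constants. By the maximum principle and the Fredholm alternative, the image of each of them on $X$ consists of the functions of mean zero.

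\begin{Lem}\label{families}
\begin{enumerate}
\item Every Gauduchon form $\Omega_0$ on $X_0$ belongs to an analytic Gauduchon family on $X$.
\item Suppose that $X_0$ has no non-zero closed holomorphic $1$-form. Then the fluxes of its Gauduchon forms span $H^1(X,\R)^*$. Moreover, there is an analytic Gauduchon family whose flux is independent of $b$ and is integral on $H^1(X,\Z)$.
\item The assumption of {\rm(2)} holds if $\dim H^1(X,\R)\leq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\Psi_b$ be the $(n-1,n-1)$-part of $\Omega_0$ on $X_b$. The operator
$$u\mapsto\Big(dd^c(u\Psi_b),\int_X u\,dv\Big)$$
maps $C^{k+2,1/2}(X)$ to the product of $\C$ with the space of $C^{k,1/2}$ top forms of integral zero. It extends holomorphically in $(b,\xi)$ and is invertible at $(0,0)$. Let $u_b$ be the preimage of $(0,\int dv)$. Then $u_0=1$, and $u_b\Psi_b$ is the required family.

(2) Suppose that all fluxes vanish on $\theta$. After adding an exact form to $\theta$, we may assume that $\beta=dd^cu$ satisfies $\beta\wedge\Omega_0=0$. Given a real $(n-1,n-1)$-form $\Psi$, solve $dd^c(\Psi+g\Omega_0)=0$ for $g$. The form $\Omega_0+\epsilon(\Psi+g\Omega_0)$ is Gauduchon for small $\epsilon$, so $\int\beta\wedge\Psi=0$. Hence $\beta=0$. Then $\partial u$ is a closed holomorphic $1$-form, so $\theta=0$.

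Now take analytic Gauduchon families $\Omega^0_b,\dots,\Omega^m_b$ such that the fluxes of $\Omega^1_0,\dots,\Omega^m_0$ form a basis. Choose $a_k>0$ so that $\Omega^0_0+\sum a_k\Omega^k_0$ has rational flux. Solving a linear system gives real-analytic functions $a_k(b)$ for which $\Omega^0_b+\sum a_k(b)\Omega^k_b$ has this same flux. It remains to clear denominators.

(3) By the maximum principle, $\eta\mapsto[\Re\eta]$ embeds the complex vector space of closed holomorphic $1$-forms in $H^1(X,\R)$.
\end{proof}

We next express volumes through transition functions. Cover $X$ by finitely many small geodesically convex balls $U_i$. We require that $\bar U_i\times B$ lie in the part $\Delta^n_{1/2}\times B$ of a holomorphic chart $\mathcal U_i\simeq\Delta^n\times B$ over $B$, and that this chart extend to a larger polydisk. Choose a subordinate partition of unity $(\rho_i)$. If $Y=\wt X$, we use the same notation for all the lifts of these objects. For an analytic Gauduchon family on $Y$ put
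$$\mu_{ij}(b)=\rho_j\,dd^c(\rho_i\Omega_b).$$
These real top forms have compact support in $U_{ij}=U_i\cap U_j$. They have holomorphic extensions $\mu_{ij}(b,\xi)$, all defined on the same neighborhood of $(0,0)$. We have $\sum_j\mu_{ij}=dd^c(\rho_i\Omega_b)$ and $\sum_i\mu_{ij}=0$. If a compact divisor $D\subset Y_b$ has local equations $s_i$, the Poincar\'e--Lelong formula therefore gives
\begin{equation}\label{vol}
\int_D\Omega_b=\sum_{i,j}\int\log|s_i|\,\mu_{ij}(b)=\sum_{i,j}\int\log\Big|\frac{s_i}{s_j}\Big|\,\mu_{ij}(b),
\end{equation}
provided the series $\sum\int\log|s_i|\,\mu_{ij}$ and $\sum\int\log|s_j|\,\mu_{ij}$ converge absolutely.

Let $k=(k_{ij})$ be an integral \v Cech cocycle with finite support. The functions $u_i=-\sum_jk_{ij}\rho_j$ on $U_i$ differ by integers. So $\theta_k=du_i$ is a closed form with compact support and integral periods. Integration by parts gives
\begin{equation}\label{flux}
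\sum_{i,j}k_{ij}\int\mu_{ij}(b)=-\sum_i\int\rho_i\,dd^cu_i\wedge\Omega_b=-\Phi(\theta_k,\Omega_b).
\end{equation}

\begin{Prop}\label{rado}
Let $U\subset B$ be open, and let $(E_b)_{b\in U}$ be a flat family of effective divisors $E_b\subset X_b$ in a fixed integral class. Suppose that $\vol(E_b)\to\infty$ at every point of $B\cap\partial U$, and that $X_0$ has no non-zero closed holomorphic $1$-form. Then, near $0$, the set $B\setminus U$ is the zero set of a holomorphic function.
\end{Prop}

\begin{proof}
Use the family $\Omega_b$ of Lemma \ref{families}(2), and put $V(b)=\int_{E_b}\Omega_b$. Over a small ball $U'\subset U$ choose local equations $s_i$ of the family, and holomorphic logarithms $g_{ij}=-g_{ji}$ of $s_i/s_j$. Since the class is fixed, we can require that $\delta g=2\pi\sqrt{-1}\,c$ for an integral $2$-cocycle $c$ fixed once and for all. The function
$$F(b,\xi)=\sum_{i,j}\int g_{ij}(\cdot,b)\,\mu_{ij}(b,\xi)$$
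is holomorphic on $U'\times B$, and $\Re F(b,\bar b)=V(b)$ by \eqref{vol}.

Other choices change $g_{ij}$ by $g_i-g_j+2\pi\sqrt{-1}\,k_{ij}$, with $g_i$ holomorphic and $k$ an integral cocycle. The terms $g_i-g_j$ contribute nothing to $F(b,\bar b)$, because $dd^cg_i=0$. By \eqref{flux}, the cocycle $k$ contributes a constant in $2\pi\sqrt{-1}\,\Z$. By the identity theorem, $F(b,\xi)$ changes by this same constant. Thus $\sigma(b)=e^{-F(b,0)}$ is a well defined, nowhere vanishing holomorphic function on $U$.

\medskip\noindent
{\it Claim: At any given $b\in U$, the choices can be made so that $|g_{ij}(\cdot,b)|\leq CM$ on $\mathrm{supp}\,\rho_i\cap\mathrm{supp}\,\rho_j$, where $M=1+V(b)$ and $C$ is independent of $b$.}
\medskip

A closed positive $(1,1)$-current on $\Delta^n$ has a potential on $\Delta^n_{3/4}$ whose $L^1$-norm on $\Delta^n_{1/2}$ is at most a constant times its mass. After multiplying the $s_i$ by units we thus have $\|\log|s_i(\cdot,b)|\|_{L^1(U_i)}=O(M)$. Interior estimates for the pluriharmonic functions $\Re g_{ij}$ bound $\Re g_{ij}$ and $dg_{ij}$ by $O(M)$ on each fixed compact subset of $U_{ij}$. Since $U_{ij}$ is connected, we get $g_{ij}=2\pi\sqrt{-1}\,t_{ij}+O(M)$ on such subsets, with real constants $t_{ij}$. Evaluating $\delta g$ at one point of each triple intersection gives $\delta t=O(M)$. By linear algebra, $t$ is at distance $O(M)$ from a real cocycle, hence from an integral one. Subtracting the latter proves the claim.

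\medskip
The claim gives $|F(b,0)-F(b,\bar b)|\leq C'|b|(1+V(b))$. Hence $|\sigma(b)|\leq e^{(1-V(b))/2}$ for $b$ near $0$. The extension of $\sigma$ by zero is continuous there, so it is holomorphic by Rad\'o's theorem.
\end{proof}

In the rest of this section we work under the assumptions of Theorem \ref{C}. We trivialize $\X$ differentiably over the ball $B$, and regard a line $L\subset\wt E$ as a fixed $2$-cycle in $\wt X$.

\begin{Prop}\label{maximal}
There is a connected open set $B_e\ni b_*$ and an irreducible divisor $\wt\E^\circ\subset\wt p^{-1}(B_e)$, proper and flat over $B_e$, with fiber $\wt E$ over $b_*$, such that:
\begin{enumerate}
\item every fiber $\wt E_b$ is connected and meets $L$;
\item outside a nowhere dense analytic subset of $B_e$, the fiber $\wt E_b$ is smooth and its normal bundle has non-zero Chern class;
\item $\vol(\wt E_b)\to\infty$ at every point of $B\cap\partial B_e$.
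\end{enumerate}
\end{Prop}

\begin{proof}
Consider the reduced space of compact effective divisors in the fibers of $\wt p$. In codimension one the constructions of Douady and Barlet give the same reduced space. Since $H^0$ and $H^1$ of $\mathcal O_{\P^{n-1}}(-1)$ vanish, this space projects biholomorphically to $B$ near $\wt E$. Let $Z$ be the normalization of its irreducible component through $\wt E$. Write $\pi:Z\to B$ for the projection and $D_\zeta$ for the divisor corresponding to $\zeta\in Z$.

The smooth divisors which are regular points of the component form a dense Zariski open set $Z^0\subset Z$. Since $Z^0$ is connected, they are connected, and their normal bundles $N$ satisfy $c_1(N^*)^{n-1}=1$. As $H^1(\P^{n-1},\mathcal O(1))=0$, Grauert's theorems show that $N^*$ is globally generated for $\zeta$ in a dense open set $Z^1\subset Z^0$.

Every $D_\zeta$ is connected, being a limit of connected divisors. It meets $L$, since $D_\zeta\cdot L=-1$. By Lelong's bound, its diameter is controlled by its volume. Bishop's theorem now shows that
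\begin{equation}\label{proper}
(\pi,\vol):Z\to B\times\R\quad\text{is proper.}
\end{equation}

\noindent{\it Claim 1: $\pi$ is injective on $Z^1$.}
\medskip

Suppose that two distinct members $D$, $D'$ of $Z^1$ lie in the same fiber. They are homologous, so $D'|_D$ is an effective divisor of class $c_1(N)$. Its intersection number with $c_1(N^*)^{n-2}$ is $-1$. This is impossible, since $N^*$ is globally generated.

\medskip\noindent{\it Claim 2: The fibers of $\pi$ are discrete.}
\medskip

This is clear if $r=1$. Otherwise $\wt X$ is not compact. Let $K$ be an irreducible component of $\pi^{-1}(b)$, and let $\Omega$ be the lift of a Gauduchon form on $X_b$. Apply \eqref{vol} with equations depending holomorphically on $\zeta$, almost all equal to $1$. It shows that $\zeta\mapsto\int_{D_\zeta}\Omega$ is pluriharmonic on $K$. By \eqref{proper} this function attains a minimum. So it is constant, and $K$ is compact. The union of the $D_\zeta$, $\zeta\in K$, is then a compact analytic subset of $\wt X_b$, necessarily a hypersurface. It supports only countably many divisors, so $K$ is a point.

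\medskip
By Claim 2 the map $\pi$ is open. An open continuous map which is injective on a dense open set is injective. Hence $\pi$ is a biholomorphism onto an open set $B_e$. We take for $\wt\E^\circ$ the universal divisor. Property (3) follows from \eqref{proper}.
\end{proof}

Proposition \ref{rado} applies to the family $\alpha_*\wt E_b$ at fibers without closed holomorphic $1$-forms. When such forms exist on all fibers, they prevent the explosion.

\begin{Lem}\label{forms}
Suppose that, near $0\in B$, there is a relative holomorphic $1$-form whose restrictions $\eta_b$ are closed and non-zero. Then $0\notin\partial B_e$.
\end{Lem}

\begin{proof}
Fix $y_0\in\wt X$ and the distance $d$ of an invariant Riemannian metric. The function $\varphi(y,b)=\int_{y_0}^y\eta_b$ is holomorphic on $\wt\X$ over a neighborhood of $0$, and satisfies
$$|\partial_b\varphi(y,b)|\leq C(1+d(y,y_0)).$$
For $b\in B_e$ it has a constant value $a(b)$ on $\wt E_b$. The function $a$ is continuous, and holomorphic where $\wt E_b$ is smooth, so it is holomorphic. Let $R(b)$ be the maximum of $d(\cdot,y_0)$ on $\wt E_b$. This is a continuous function.

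Let $b$ be as in Proposition \ref{maximal}(2). Along $\wt E_b$, the form $\eta_b$ is a section of the conormal bundle, so it vanishes at some $y\in\wt E_b$. Differentiating the identity $\varphi=a$ on $\wt\E^\circ$ at this point gives $da(b)=\partial_b\varphi(y,b)$. By continuity,
\begin{equation}\label{da}
|da(b)|\leq C(1+R(b))\qquad\text{for all }b\in B_e\text{ near }0.
\end{equation}

There is $\delta>0$ with the following property. Every $y\in\wt X_b$, with $b$ near $0$, is the center of a closed holomorphic disk $S\subset\wt X_b$ of diameter $<1$ such that $|\varphi(\cdot,b)-\varphi(y,b)|\geq\delta$ on $\partial S$. Indeed, $\varphi(\cdot,b)$ is nowhere locally constant, so a disk and a constant exist for each $(y,b)$. Translates of this disk in a chart work for nearby points. The condition is invariant under deck transformations, so compactness of $X$ gives a uniform $\delta$.

If $0\in\partial B_e$, there is a segment $b(s)$, $0\leq s\leq1$, close to $0$, with $b(s)\in B_e$ exactly for $s<1$.

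\medskip\noindent{\it Claim: $R(b(s))$ is bounded on $[0,1)$.}
\medskip

If not, for large $k$ let $s_k$ be the first time at which $R=2k$. Take $y\in\wt E_{b(s_{k+1})}$ with $d(y,y_0)=2k+2$, and the disk $S$ associated with $(y,b(s_{k+1}))$. Its intersection number with $\wt E_{b(s_{k+1})}$ is positive, whereas it misses $\wt E_{b(s_k)}$. So at an intermediate time the divisor contains a point $y'\in\partial S$. The function $\varphi(y',b(s))-a(b(s))$ vanishes at that time and has modulus $\geq\delta$ at $s_{k+1}$. By \eqref{da}, its derivative is $O(k)$ on $[s_k,s_{k+1}]$. Thus $s_{k+1}-s_k\geq\delta/(C'k)$ for all large $k$, which contradicts $s_k<1$.

\medskip
The divisors $\wt E_{b(s)}$ therefore stay in a compact set, and $a(b(s))$ is bounded. Moreover $\wt E_b\leq\mathrm{div}(\varphi(\cdot,b)-a(b))$: this is clear for reduced $\wt E_b$ and follows in general by continuity. The divisors of the functions $\varphi(\cdot,b)-a$ form a flat family with parameters $(b,a)$. Hence $\vol(\wt E_{b(s)})$ is bounded, contradicting Proposition \ref{maximal}(3).
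\end{proof}

\section{Extension theorems}

We keep the local notation of Section 2. For a polydisk $B$, let $B^*$ be the complement of the coordinate hyperplanes.

\begin{Lem}\label{fourier}
Let $B$ be the unit polydisk, and let $F$ be holomorphic on $B^*\times B$. If
$$\Re F(b,\bar b)\geq-C\Big(1+\sum_\nu\log\frac1{|b_\nu|}\Big),$$
then $F(b,\bar b)$ is bounded near $0$.
\end{Lem}

\begin{proof}
Suppose first that $r=1$, and write $F=\sum_{k\in\Z,\,l\geq0}c_{k,l}b^k\xi^l$. The mean value of $v_\rho(\vartheta)=\Re F(\rho e^{i\vartheta},\rho e^{-i\vartheta})$ is $\Re\sum_lc_{l,l}\rho^{2l}$, which is bounded as $\rho\to0$. Together with the lower bound, this gives $\|v_\rho\|_{L^1}=O(\log\frac1\rho)$. For $m\geq1$,
$$\frac1\pi\int_0^{2\pi}v_\rho\,e^{im\vartheta}d\vartheta=\sum_{l\geq0}c_{l-m,l}\,\rho^{2l-m}+\sum_{l\geq0}\overline{c_{l+m,l}}\,\rho^{2l+m}.$$
The right side is a convergent Laurent series in $\rho$ with finite principal part. Since it is $O(\log\frac1\rho)$, the principal part vanishes. Every pair $(k,l)$ with $l\geq0$ and $k+l<0$ has the form $(l-m,l)$ with $m\geq1$. Hence $c_{k,l}=0$ whenever $k+l<0$.

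For general $r$, expand $F$ in one pair $(b_\nu,\xi_\nu)$. The coefficients are holomorphic in the remaining variables $(b',\xi')$. Those with $k+l<0$ vanish for $\xi'=\bar b'$, hence identically. So the Laurent series of $F(b,b_1u_1,\dots,b_ru_r)$ on $\{0<|b_\nu|<\frac12,\ |u_\nu|<2\}$ has no negative exponents, and this function extends holomorphically across the hyperplanes $b_\nu=0$. Now take $u_\nu=\bar b_\nu/b_\nu$.
\end{proof}

The next formula imposes no growth condition on $\Omega_b$ at the ends of $Y$.

\begin{Prop}\label{log}
Let $\D\subset Y\times B^*$ be an effective divisor, proper and flat over $B^*$. There are closed $1$-forms $\theta_1,\dots,\theta_r$ on $Y$, with compact support and integral periods, such that every analytic Gauduchon family on $Y$ satisfies, near $b=0$,
$$\int_{D_b}\Omega_b=\sum_\nu\Phi(\theta_\nu,\Omega_b)\log\frac1{|b_\nu|}+O(1).$$
In particular $\Phi(\theta_\nu,\Omega_0)\geq0$.
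\end{Prop}

\begin{proof}
We first choose equations $s_i$ on the Stein manifolds $\Delta^n\times B^*\subset\mathcal U_i$. The obstruction is the restriction of the class of $\D$ to $\{y\}\times T$, where $T\subset B^*$ is a product of circles around $0$. It is independent of $y$. If $Y$ is not compact it vanishes, because $\{y\}\times T$ misses $\D$ for distant $y$. If $Y$ is compact, we cancel it by adding the pull-back of an effective divisor of $B^*$. This only multiplies the $s_i$, locally over $B^*$, by a common function of $b$, so the last expression in \eqref{vol} still computes $\int_{D_b}\Omega_b$.

Exhaust $B^*$ by products of open annuli $K_1\Subset K_2\Subset\cdots$. Over each $K_m$, the divisor meets only finitely many charts. So for all but finitely many $i$ we can choose $m(i)\geq1$, with $m(i)\to\infty$, such that $s_i$ has no zero on $\Delta^n\times K_{m(i)+1}$. After dividing by a monomial in $b$, we have $s_i=e^{g_i}$ on this set. Since $U_{ij}$ is contractible,
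$$s_i/s_j=b_1^{k^1_{ij}}\cdots b_r^{k^r_{ij}}\,e^{g_{ij}}\qquad\text{on }U_{ij}\times B^*,$$
where the $k^\nu$ are integral cocycles with finite support. Put $\theta_\nu=\theta_{k^\nu}$.

Now let $(\Omega_b)$ be given, and let $B'$ be a smaller polydisk such that the $\mu_{ij}(b,\xi)$ are defined near the closure of $B'\times B'$. Choose $\epsilon_i>0$ with
$$\sum_{i,j}(\epsilon_i+\epsilon_j)\sup_{B'\times B'}\int|\mu_{ij}(b,\xi)|<\infty.$$
Divide $s_i$ by the exponential of a partial sum of the Laurent series of $g_i$, so as to obtain $|g_i|\leq\epsilon_i$ on $\Delta^n_{1/2}\times K_{m(i)}$. This does not change the $k^\nu$. For all but finitely many pairs $(i,j)$, we take the branch $g_{ij}$ which equals $g_i-g_j$ over $K_{\min(m(i),m(j))}$. Then
$$F(b,\xi)=\sum_{i,j}\int g_{ij}(\cdot,b)\,\mu_{ij}(b,\xi)$$
converges locally uniformly on $B'^*\times B'$, so it is holomorphic. The convergence condition in \eqref{vol} also holds. By \eqref{vol} and \eqref{flux},
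$$0\leq\int_{D_b}\Omega_b=\sum_\nu\Phi(\theta_\nu,\Omega_b)\log\frac1{|b_\nu|}+\Re F(b,\bar b).$$
Lemma \ref{fourier} shows that the last term is bounded. For the final assertion, let $b_\nu\to0$ with the other coordinates fixed, and then let these tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{log} with $Y=X$ to a family with $\Omega_0=\omega^{n-1}|_{X_0}$. We have $\Phi(\theta,\Omega_z)=\Phi(\theta,\Omega_0)+O(|z|)$ and $\vol(D_z)=(1+O(|z|))\int_{D_z}\Omega_z$. The result follows since $|z|\log|z|$ is bounded.
\end{proof}

On $\wt X$ we shall use forms $h_b\Omega_b$, where $\Omega_b$ comes from $X$ and $h_b$ is a positive solution of $P_b^*h_b=0$.

\begin{Lem}\label{two}
Suppose that $\wt X$ has two ends. There is a proper Lipschitz function $t:\wt X\to\R$, tending to $+\infty$ at one end and to $-\infty$ at the other, and an analytic Gauduchon family $(\Omega'_b)$ on $\wt X$, such that:
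\begin{enumerate}
\item the flux of every $\Omega'_b$ vanishes;
\item $\Omega'_b\geq\epsilon e^{\epsilon t}\omega^{n-1}$ on $\{t\geq0\}\subset\wt X_b$, for some $\epsilon>0$ independent of $b$.
\end{enumerate}
\end{Lem}

\begin{proof}
After passing to a finite cover of $\X$, we may assume that the deck group is infinite cyclic, with generator $f$. Choose a smooth function $t$ with $t\circ f=t+1$. By Lemma \ref{families} there is an analytic Gauduchon family $(\Omega_b)$ on $X$ with $\kappa:=\Phi(dt,\Omega_0)\ne0$. Replacing $(f,t)$ by $(f^{-1},-t)$ if necessary, we have $\kappa>0$.

For $c\in\R$, the operator $e^{-ct}P_b^*e^{ct}$ descends to $X$. By the Krein--Rutman theorem it has a unique eigenvalue $\lambda(c,b)$ with a positive eigenfunction $g_{c,b}$, and this eigenvalue is algebraically simple. We normalize $g_{c,b}$ to have mean $1$. By perturbation theory of simple eigenvalues, $\lambda$ and $g$ are analytic in $(c,b)$. Thus $h=e^{ct}g_{c,b}$ satisfies $P_b^*h=\lambda(c,b)h$.

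Set $b=0$ and write $h=e^{\phi_c}$. The equation becomes
\begin{equation}\label{ric}
P^*\phi_c+|d\phi_c|^2=\lambda(c).
\end{equation}
We have $P^*t\,dv=dd^ct\wedge\Omega_0+2\,dt\wedge d^c\Omega_0$, so $\int_XP^*t\,dv=-\kappa$ by Stokes' theorem. Integrating \eqref{ric} gives
$$\lambda(c)\int_Xdv=-c\kappa+\int_X|d\phi_c|^2dv.$$
Since $\phi_0=0$, we get $\lambda(0)=0$ and $\lambda'(0)<0$. Since $d\phi_c$ represents $c[dt]$ and $[dt]\neq0$, the last integral is at least a positive constant times $c^2$. Hence $\lambda$ has a zero $c_0>0$.

The function $\lambda$ is convex. Indeed, let $c=(c'+c'')/2$ and $\phi=(\phi_{c'}+\phi_{c''})/2$. The function $\phi_c-\phi$ descends to $X$, and at its maximum \eqref{ric} gives
$$\lambda(c)\leq P^*\phi+|d\phi|^2\leq\tfrac12\big(\lambda(c')+\lambda(c'')\big).$$
Therefore $\lambda'(c_0)>0$. The implicit function theorem gives a real-analytic function $c(b)$ with $c(0)=c_0$ and $\lambda(c(b),b)=0$. The family $\Omega'_b=e^{c(b)t}g_{c(b),b}\,\Omega_b$ is an analytic Gauduchon family satisfying (2).

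A closed $1$-form with compact support on $\wt X$ is $d\chi$, where $\chi$ is constant near each end. Then $f^*\chi-\chi$ has compact support, so
$$\Phi(d\chi,\Omega'_b)=\Phi(f^*d\chi,f^*\Omega'_b)=e^{c(b)}\Phi(d\chi,\Omega'_b).$$
This proves (1).
\end{proof}

\begin{Lem}\label{many}
Suppose that $\wt X$ has infinitely many ends. For every non-zero class $[\theta]\in H^1_c(\wt X,\R)$ there is an analytic Gauduchon family $(\Omega'_b)$ on $\wt X$ with $\Phi(\theta,\Omega'_0)<0$.
\end{Lem}

\begin{proof}
Fix an analytic Gauduchon family $(\Omega_b)$ on $X$. By Stallings' theorem \cite{St}, $\pi_1(X)$ contains a free group of rank two, so it is not amenable. By Brooks' theorem \cite{Br}, we then have $\|u\|_{L^2}\leq C\|du\|_{L^2}$ for all $u\in C_c^\infty(\wt X)$. For such real $u$, integration of
\begin{equation}\label{square}
P(u^2)=2uPu+2|du|^2
\end{equation}
gives $-\int uPu\,dv=\int|du|^2dv$. The Lax--Milgram theorem and uniform elliptic estimates show that $P_b$ and $P_b^*$ are isomorphisms $W^{k+2,2}(\wt X)\to W^{k,2}(\wt X)$ for every $k\geq0$. Their inverses extend holomorphically in $(b,\xi)$.

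Write $\theta=d\chi$. Choose a compact set $K\supset\mathrm{supp}\,\theta$ whose complement has finitely many components, all unbounded. As $[\theta]\ne0$, the function $\chi$ takes at least two values on $\wt X\setminus K$. We may assume that the largest is $0$. Let $\beta\geq0$ be a smooth function which vanishes near $K$ and equals $1$ outside a compact set. Put
$$\psi=\beta\,\mathbf 1_{\{\chi=0\}},\qquad\tau=\beta\sqrt{-\chi},$$
both extended by zero over $K$. These functions are smooth, have disjoint supports, and are locally constant outside a compact set. Moreover $\chi+\tau^2$ has compact support. Define
\begin{align*}
h_b&=\psi+v_b,& v_b&=-(P_b^*)^{-1}(P_b^*\psi),\\
u&=\tau+w,& w&=-P_0^{-1}(P_0\tau).
\end{align*}
The functions $v_b$ and $w$ lie in every $W^{k,2}$, so they tend to $0$ at infinity. In particular $u$ is not constant, and $h_b$ is bounded and not identically zero. Since $P_b^*h_b=0$, the maximum principle gives $h_b>0$. Thus $\Omega'_b=h_b\Omega_b$ is an analytic Gauduchon family.

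Set $b=0$ and drop the index. We claim that $\int hP(2\tau w+w^2)\,dv=0$. This holds with $w$ replaced by any $w_m\in C^\infty_c$, because $P^*h=0$. Let $w_m\to w$ in $W^{2,2}$. Then $P(w_m^2)\to P(w^2)$ in $L^1$ by \eqref{square}, and $h$ is bounded. Also $P(\tau w_m)\to P(\tau w)$ in $L^2$, and $h=v\in L^2$ on the support of $\tau$. The claim follows. Since $Pu=0$, we conclude that
$$\Phi(\theta,\Omega'_0)=-\int hP(\tau^2)\,dv=-\int hP(u^2)\,dv=-2\int h|du|^2dv<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix a point $0\in A$. By Hironaka's theorem, near $0$ there is a proper modification $\mu:B'\to B$, with $B'$ smooth, such that $\mu^{-1}(A)$ is a normal crossing divisor. Our trivialization and analytic Gauduchon families pull back under $\mu$. So Proposition \ref{log} applies, with $Y=\wt X$, in suitable coordinates at each point of the compact set $\mu^{-1}(0)$. Bounds obtained on $B^*$ extend by continuity to the points of the coordinate hyperplanes outside $\mu^{-1}(A)$.

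(1) If $\wt X$ has at most one end, then $H^1_c(\wt X,\R)=0$. If it has infinitely many ends, Lemma \ref{many} and the last assertion of Proposition \ref{log} show that all classes $[\theta_\nu]$ vanish. In both cases Proposition \ref{log}, applied to a family lifted from $X$, bounds the volume.

(2) Apply Proposition \ref{log} to the family of Lemma \ref{two}. It shows that $\int_{D_b}\Omega'_b$ is bounded for $b\notin A$ near $0$. If $y\in D_b$ and $t(y)$ is large, Lelong's bound gives $\int_{D_b}\Omega'_b\geq C^{-1}e^{\epsilon t(y)}$. Hence there is a constant $t_0$ such that
\begin{equation}\label{end}
D_b\subset\{t\leq t_0\}\qquad\text{for all }b\notin A\text{ near }0.
\end{equation}
So every fiber of $\wt p$ over $A$ contains points outside $\overline{\D}$.

The Remmert--Stein theorem \cite{RS} says that a hypersurface in the complement of a nowhere dense analytic set $N$ has analytic closure if every codimension one component of $N$ has a point outside this closure. We apply it with $N=\wt p^{-1}(A)$. With the multiplicities of $\D$, the closure is an effective divisor. It contains no fiber, so it is flat over $B$, and its fibers near $0$ satisfy \eqref{end}. The Borel--Moore class of a fiber is Poincar\'e dual to the restriction of $c_1(\mathcal O(\overline{\D}))$, so it does not depend on $b$.
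\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $B_e$ and $\wt\E^\circ$ from Proposition \ref{maximal}.

Suppose first that $\pi_1(X)$ is not virtually $\Z$. The relative differential $p_*\Omega^1_{\X/B}\to p_*\Omega^2_{\X/B}$ is a morphism of coherent sheaves. By Grauert's theorems, the closed holomorphic $1$-forms on the fibers form a holomorphic vector bundle outside a nowhere dense analytic set $A$.

We claim that $B_e$ has no boundary point in $B\setminus A$. If the bundle has positive rank, this is Lemma \ref{forms}. If it has rank zero, Proposition \ref{rado} shows that $B\setminus B_e$ is a hypersurface near such a point. Theorem \ref{B}(1) then bounds the volume there, contradicting Proposition \ref{maximal}(3). Since $B\setminus A$ is connected and meets $B_e$, it is contained in $B_e$. A second application of Theorem \ref{B}(1), now along $A$, gives $B_e=B$. We put $\wt\E=\wt\E^\circ$, and $H$ is empty.

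Suppose now that $\pi_1(X)$ is virtually $\Z$. By Lemma \ref{families}(3), Proposition \ref{rado} applies at every boundary point of $B_e$. So the closure of $B_e$ in $B$ is open, hence equal to $B$, and $B\setminus B_e$ is empty or a hypersurface. By Theorem \ref{B}(2), the closure $\wt\E$ of $\wt\E^\circ$ is a divisor flat over $B$.

Let $b\notin B_e$, and suppose that $\wt E_b$ is compact. Choose a relatively compact open set $O\subset\wt X$ containing $\wt E_b\cup L$. For $b'\in B_e$ near $b$, the divisor $\wt E_{b'}$ misses $\partial O$. It is connected and meets $L$, so it lies in $O$. By flatness its volume is bounded, which contradicts Proposition \ref{maximal}(3). Thus $H=B\setminus B_e$. Together with Theorem \ref{B}(2), this proves (1)--(3).

Statement (4) is Theorem \ref{A} for the family $\alpha_*\wt E_{b(z)}$. The coefficient is positive because the volume diverges. Finally, any divisor flat over $B$ with fiber $\wt E$ contains the unique local deformation of $\wt E$. If it is irreducible, it therefore equals $\wt\E$.
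\end{proof}

\begin{Rem}\label{conic}
If $\pi_1(X)$ is finite and $r>1$, a flat extension need not exist.
\end{Rem}

Indeed, blow up $\P^2$ at five moving distinct points, and let $E$ be the strict transform of the conic through them. Consider a configuration with exactly four points on a line $l$. For any other line $l'$ through the fifth point, $l\cup l'$ is a limit of smooth conics through nearby configurations. So the closure of the family of exceptional curves contains the whole fiber.

\section{The case of GSS manifolds. Non-compact components}

We prove Theorem \ref{Dd} using Kato's construction \cite{Ka}. The example rests on a contracting germ $F$ for which the sets $F^{-k}(0)$ do not stabilize. This possibility in higher dimension is already taken into account by Istrati, Otiman, Pontecorvo and Ruggiero \cite[Section 2]{IOPR}.

Let $\B\subset\C^n$ be the unit ball, with $n\geq3$. We use coordinates $(y,w,v)\in\C^{n-2}\times\C\times\C$, and perform three blow ups.
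\begin{itemize}
\item[-] Blow up the origin, with exceptional divisor $Q_1$ and chart $(y,w,v)\mapsto(yv,wv,v)$.
\item[-] Blow up the hyperplane of $Q_1$ given in this chart by $w=v=0$. Call its preimage $Q_2$, and use the chart $(y,w,v)\mapsto(y,w,wv)$.
\item[-] Blow up the origin of the last chart, with exceptional divisor $Q_3$ and chart $(y,w,v)\mapsto(yv,wv,v)$.
\end{itemize}
Let $\Pi:\widehat\B\to\B$ be the composition and $Q=\Pi^{-1}(0)$. Strict transforms keep their names. In the last chart, whose origin we call $o$, we have
$$\Pi(y,w,v)=wv^2\,(yv,\,wv,\,1),\qquad Q_2=\{w=0\},\quad Q_3=\{v=0\},\quad Q=\{wv=0\}.$$
For $|z|<\frac12$ and $\epsilon=\frac1{10}$, embed $\overline\B$ in this chart by
$$\sigma_z(y,w,v)=\big(\epsilon y,\ z+\epsilon(w+y_1),\ z+\epsilon v\big).$$
Put $F_z=\Pi\circ\sigma_z$ and $G_z=\sigma_z\circ\Pi$. One has $|F_z|<\frac12$ on $\overline\B$. Gluing the two boundary spheres of $\widehat\B\setminus\sigma_z(\B)$ by $G_z$ gives a holomorphic family of compact GSS manifolds $X_z$.

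The universal cover $\wt X_z$ is a chain of copies $A_k$, $k\in\Z$, of the closure of $\widehat\B\setminus\sigma_z(\B)$. The outer boundary of $A_{k+1}$ is glued to the inner boundary of $A_k$. Let $f$ be the deck transformation taking $A_k$ to $A_{k+1}$, and let $W_z$ be the interior of $\bigcup_{k\geq0}A_k$. The maps $G_z^k$ on $A_k$ define a map
$$q_z:W_z\to\widehat\B,\qquad q_z\circ f=G_z\circ q_z,$$
which is holomorphic in all variables. The divisors $\wt E_z=q_z^*Q_3$ stay away from $\partial W_z$. They are the fibers of a divisor $\wt\E\subset\wt\X$, flat over the disk.

Let $M^k_z$ be the manifold obtained from $W_z$ by replacing $f^k(W_z)$ with a copy of $\widehat\B$, which we call its last piece. The map $q_z$ factors as $W_z\to M^k_z\to M^0_z=\widehat\B$. Here $M_z^{k+1}\to M_z^k$ is the modification $\Pi$, performed at the point $\sigma_z(0)$ of the last piece.

\begin{proof}[Proof of Theorem \ref{Dd}]
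Since $F_z(\B)\Subset\B$, the iterates of $F_z$ converge uniformly to a fixed point $x_z$.

Let $z\ne0$. Then $F_z(0)=(0,z^5,z^3)\ne0$, so $x_z\neq0$ and $0$ is not periodic. The points $o_k=\sigma_z(F_z^{k}(0))$, $k\geq0$, and their limit $o_\infty=\sigma_z(x_z)$ therefore lie outside $Q$. They are pairwise distinct, because $G_z$ is injective outside $Q$ and $G_z^{-1}(o_0)=Q$. Hence $q_z$ presents $W_z$ as $\widehat\B\setminus\{o_\infty\}$, modified by $\Pi$ at each $o_k$. In particular $\wt E_z\simeq Q_3$ is an exceptional divisor. Near $o_\infty$, the map $f$ induces the invertible contraction $G_z$. So $X_z$ is the primary Hopf manifold of this contraction, modified by $\Pi$ at one point. It also follows that $\wt\E$ is irreducible, so it is the divisor of Theorem \ref{C}.

Now let $z=0$. Then $x_0=0$ and $G_0(Q)=\{o\}\subset Q_3$. All later centers lie over $o$, so $W_0\to M_0^k$ is an isomorphism over the complement of the point $o$ of the last piece. Let $S\subset W_0$ and $S_k\subset M_0^k$ be the strict transforms of $Q_2$. They are irreducible hypersurfaces. We have
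$$G_0(y,w,v)=\epsilon wv^2\,\big(yv,\ (w+y_1)v,\ 1\big),$$
and consequently
$$(w+ky_1)\circ G_0=\epsilon wv^3\,\big(w+(k+1)y_1\big).$$
For $k\geq0$, the hyperplane $\{w+(k+1)y_1=0\}$ is not contained in $Q$. By induction, $S_k$ contains the germ of $\{w+ky_1=0\}$ at the point $o$ of the last piece. Thus $S$ meets $f^k(W_0)$ for every $k$, and $S$ is not compact.

For $j\geq1$ we have $q_0(f^j(S))\subset G_0^j(Q)=\{o\}\subset Q_3$. So every $f^j(S)$ is an irreducible component of $\wt E_0$. These components are pairwise distinct, because $S$ is bounded towards one end.
\end{proof}

One of the three centers in this example has positive dimension. We do not know whether the components of the limit are always compact when $n\geq3$ and the general fiber is a Hopf manifold blown up only at distinct points. In that situation Theorem \ref{C} provides the limit divisor, but does not describe its components.

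\begin{thebibliography}{IOPR}

\bibitem[AD]{AD} V. Apostolov, G. Dloussky, {\it Locally conformally symplectic structures on compact non-K\"ahler complex surfaces}, arXiv:1501.02687.

\bibitem[Ba]{Ba} D. Barlet, {\it Two semi-continuity results for the algebraic dimension of compact complex manifolds}, J. Math. Sci. Univ. Tokyo 22 (2015).

\bibitem[BM]{BM} D. Barlet, J. Magn\'usson, {\it Complex analytic cycles I}, Springer, 2019.

\bibitem[Br]{Br} R. Brooks, {\it The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981), 581--598.

\bibitem[DT]{DT} G. Dloussky, A. Teleman, {\it Infinite bubbling in non-K\"ahlerian geometry}, Math. Ann. 353 (2012); arXiv:1012.5247.

\bibitem[Ga]{Ga} P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.

\bibitem[IOPR]{IOPR} N. Istrati, A. Otiman, M. Pontecorvo, M. Ruggiero, {\it Toric Kato manifolds}, arXiv:2010.14854.

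\bibitem[Ka]{Ka} Ma. Kato, {\it Compact complex manifolds containing ``global'' spherical shells I}, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 45--84.

\bibitem[Li]{Li} X. Li, {\it On classification of Class VII surfaces}, arXiv:2612.13323.

\bibitem[LP]{LP} V. Lin, Y. Pinchover, {\it Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994).

\bibitem[OA]{OA} OpenAI, {\it Global spherical shells on minimal surfaces of class VII}, preprint, 2026, github.com/openai/math.

\bibitem[Po]{Po} D. Popovici, {\it Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. 194 (2013), 515--534.

\bibitem[Ra]{Ra} S. Rao, {\it Upper semicontinuity of algebraic dimension}, arXiv:2407.02022.

\bibitem[RS]{RS} R. Remmert, K. Stein, {\it \"Uber die wesentlichen Singularit\"aten analytischer Mengen}, Math. Ann. 126 (1953), 263--306.

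\bibitem[St]{St} J. Stallings, {\it Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\bibitem[Vo]{Vo} C. Voisin, {\it Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
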